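\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Sd}{\mathfrak{S}_d}
\newcommand{\one}{\mathbf{1}}
\newcommand{\spa}[1]{\langle {#1}\rangle}
\DeclareMathOperator{\trdeg}{trdeg}

\begin{document}

\title[Secant varieties and rigidity in $\ell_p^d$]{On secants of $p$-Cayley--Menger varieties and the rigidity of graphs in $\ell_p^d$}
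\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p\ge 4$ be an even integer. Kitson and Power conjectured that a graph is generically rigid in $\ell_p^d$ if and only if it contains $d$ edge-disjoint spanning trees. We prove the conjecture whenever, for some $i\ge 1$, the integer $p+i$ has a prime factor larger than $2(i+1)(d-1)$. Hence it holds for all $d\le p/4+1$ if $p+1$ is prime, and for all $d\le p/(4(\log p)^{3.2})$ if $p$ lies outside a set of density zero. In the same range we obtain the dimension of the $d$-th secant variety of every coordinate projection of the $p$-Cayley--Menger variety, and a combinatorial sufficient condition for global rigidity.
\end{abstract}

\maketitle

\section{Introduction}

A basic problem of rigidity theory is to recognize the graphs whose edge lengths determine a generic placement of the vertices, at least locally and up to isometries. The answer depends on the norm. In the space $\ell_p^d$, with $1<p<\infty$ and $p\ne 2$, the only continuous families of isometries are translations, and a very simple answer is expected.

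For even $p$ the problem belongs to projective geometry. Given a simple graph $G=(V,E)$ with $n$ vertices, let $X_G\subset \CC^E$ be the closure of the set of points $((x_u-x_v)^p)_{uv\in E}$, $x\in\CC^V$. This cone is a coordinate projection of the {\it $p$-Cayley--Menger variety} of \cite{st}. The $p$-th powers of the edge lengths of a placement in $\ell_p^d$ form a sum of $d$ points of $X_G$. The graph is {\it rigid in $\ell_p^d$}, i.e. its generic placements are locally rigid, exactly when the secant cone $\sigma_d(X_G)$ has dimension $d(n-1)$ (see \cite{kp} and \cite[Sections 2.2 and 3.2]{st}).

D. Kitson and S. C. Power proved in \cite{kp} that $G$ is rigid in $\ell_p^2$ if and only if it contains two edge-disjoint spanning trees. They conjectured that, for every $d$, rigidity in $\ell_p^d$ is equivalent to the existence of $d$ edge-disjoint spanning trees. The condition is necessary, and the question is whether it suffices. S. Dewar, D. Kitson and A. Nixon \cite{dkn} obtained the predicted independence of the edge constraints for special classes of graphs. These include unions of $d$ forests with minimum degree at most $d+1$ and maximum degree at most $d+2$, and triangulations of the projective plane when $d=3$. T. Sugiyama and S. Tanigawa \cite{st} related global rigidity to the identifiability of $X_G$, and record the conjecture as open. We know of no published proof of it for any pair $(p,d)$ with $d\ge 3$. In the language of \cite{mst}, it asks whether the algebraic matroid of a certain secant variety is a Terracini union.

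We prove the conjecture in a range of dimensions which, for almost every even $p$, is nearly linear in $p$.

\begin{theorem*} (see Theorem \ref{main}).
Let $p\ge 4$ be even and let $d\ge 2$. Assume that, for some integer $i\geq 1$, the number $p+i$ has a prime factor larger than $2(i+1)(d-1)$. Then a simple graph is rigid in $\ell_p^d$ if and only if it contains $d$ edge-disjoint spanning trees.
\end{theorem*}

A theorem of K. Matom\"aki and J. Ter\"av\"ainen \cite{mt} on short intervals shows that the assumption is usually mild.

\begin{corollary*} (see Corollary \ref{density}).
The conjecture of Kitson and Power holds for $d\le p/4+1$ when $p+1\geq 5$ is prime. For all even $p$ outside a set of density zero, it holds for $d\le p/(4(\log p)^{3.2})$.
\end{corollary*}

The proof removes a vertex of degree at most $2d-1$ and studies the determinant which describes its reinsertion at a point $z=(z_1,\dots,z_d)$. We first treat a modified determinant. Its entries have poles in the $z_k$, and each coordinate carries an additional linear parameter $\theta_k$. If it vanishes identically, then its kernel, taken modulo translations, depends on at most $d-2$ of the $2d$ parameters. Together with the symmetry among the coordinates, this confines a rational curve to a fixed linear space of small dimension, and a Wronskian count leads to a contradiction. The parameters $\theta_k$ do not occur in the original problem. They appear after reduction modulo a suitable prime $\pi$, since $z_k$ and $z_k^\pi$ behave like independent variables in low degree.

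Several ingredients have precedents. The principle that a span which stops growing contains a fixed linear space is used for secant varieties by B. {\AA}dlandsvik \cite{a}, and by A. Blomenhofer and A. Casarotti \cite{bc}. Edges with indeterminate weights come from the matrix description of matroid unions in \cite{w}. Our Wronskian count is of the kind found in \cite{bm}, and the separation of a variable from its Frobenius power is familiar from Stepanov's method (see \cite{bo}).

We stress that we do not prove the whole conjecture. Our assumption forces $d\le p/4+1$, so that we add nothing for $p=4$, for instance.

Section \ref{spans} treats the modified determinant. In Section \ref{charp} we prove the theorem in positive characteristic, and in Section \ref{appl} we return to the real numbers.

\section{General notation}\label{notat}

Throughout the paper $p\ge 4$ is an even integer and $d\ge 2$. We write $\spa{\ }$ for the linear span, $\circ$ for the coordinatewise product of vectors, and $\one$ for the vector whose coordinates all equal $1$.

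\begin{definition}
The pair $(p,d)$ is {\it admissible} if there are an integer $i\ge 1$ and a prime $\pi$ such that $\pi$ divides $p+i$ and $\pi>2(i+1)(d-1)$.
\end{definition}

The induction requires auxiliary edges.

\begin{definition}
A {\it marked graph} is a finite loopless multigraph $G=(V,E)$ in which every edge is declared either {\it geometric} or {\it free}, and no two geometric edges are parallel. A simple graph is marked by declaring all its edges geometric.

Take independent indeterminates $x_{u,k}$ for $u\in V$, and $t_{e,k}$ for each free edge $e$, where $1\le k\le d$. Orient the edges, and set $t_{e,k}:=(x_{u,k}-x_{v,k})^{p-1}$ for each geometric edge $e=uv$. We let $R(G)$ be the matrix of the linear system
\begin{equation}\label{flex}
\sum_{k=1}^d t_{e,k}\,(y_{u,k}-y_{v,k})=0,\qquad e=uv\in E,
\end{equation}
in the unknowns $y_{u,k}$. Its solutions are the {\it flexes} of $G$.
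\end{definition}

A change of orientation changes only the signs of some rows. The entries of $R(G)$ are polynomials with integer coefficients, so its rank makes sense in every characteristic. The {\it translations}, for which $y_{u,k}$ does not depend on $u$, form a $d$-dimensional space of flexes.

\begin{remark}\label{jac}
Let $G$ be simple, with $n$ vertices. Then $pR(G)$ is the Jacobian matrix of the map
$$x\longmapsto \Big(\sum_{k=1}^d(x_{u,k}-x_{v,k})^p\Big)_{uv\in E}.$$
Thus the rank of $R(G)$ in characteristic $0$ is $\dim\sigma_d(X_G)$, and $G$ is rigid in $\ell_p^d$ if and only if this rank is $d(n-1)$.

Any set of linearly independent rows contains at most $d(|U|-1)$ edges inside each non-empty $U\subseteq V$, because of the translations. By the theorem of Nash-Williams \cite{nw}, such a set of edges is a union of $d$ forests. Our task is to prove the converse.
\end{remark}

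\section{Kernels and stationary spans}\label{spans}

In this section $r\ge 2$ and $N\geq 1$ are integers and $I$ is a set of cardinality $N$. All fields have characteristic $0$ or characteristic larger than $r(N-1)$.

We begin with a statement on rational curves of small span.

\begin{lemma}\label{wr}
Let $B$ be a field. Let $a_e,w_e\in B$ for $e\in I$, with the $a_e$ pairwise distinct, and let $\tau\in B(z)$. If the functions
$$\frac{w_e-\tau(z)}{(z-a_e)^r},\qquad e\in I,$$
span a $B$-vector space of dimension smaller than $N/2$, then $\tau\in B$.
\end{lemma}

\begin{proof}
We may assume that $B$ is algebraically closed. Suppose that $\tau=\beta/\alpha$, with $\alpha,\beta$ coprime and $\delta:=\max\{\deg\alpha,\deg\beta\}\ge 1$. For a general $b\in B$, replace $\tau$ by $1/(\tau-b)$ and $w_e$ by $1/(w_e-b)$. This multiplies the $e$-th function by $-1/((w_e-b)(\tau-b))$, so the dimension of the span is unchanged. Hence we may assume $\deg\alpha=\delta$.

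Set $g_e:=(w_e\alpha-\beta)/(z-a_e)^r$. These functions are non-zero, and their span has dimension smaller than $N/2$. The only possible finite pole of $g_e$ is $a_e$. So the $g_e$ which are not polynomials are linearly independent modulo polynomials. Let $J$ be the set of indices for which $g_e$ is a polynomial, and put
$$N':=|J|,\qquad s:=\dim\spa{g_e:e\in J}.$$
Then $(N-N')+s<N/2$. Therefore $N'>2s$, and in particular $s\ge 1$.

The space $\Lambda\subset B^J$ of linear relations among the $g_e$, $e\in J$, has dimension $c:=N'-s>s$. For $\lambda\in B^J$ put
$$h_\lambda:=\sum_{e\in J}\lambda_e\prod_{f\in J\setminus\{e\}}(z-a_f)^r .$$
This is a polynomial of degree at most $D:=r(N'-1)$. The map $\lambda\mapsto h_\lambda$ is injective, since $h_\lambda(a_e)$ is a non-zero multiple of $\lambda_e$. For $\lambda\in\Lambda$ we have $\alpha h_{\lambda\circ w}=\beta h_\lambda$, so $\alpha$ divides $h_\lambda$. In particular $\delta\le D$.

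Let $W$ be the Wronskian of a basis of $H:=\{h_\lambda:\lambda\in\Lambda\}$. Up to a constant, it does not depend on the basis. Choose a basis with distinct degrees. These degrees remain distinct in $B$, by the assumption on the characteristic. It follows that $W\ne 0$ and $\deg W\le c(D-c+1)$.

Since $\alpha$ divides every element of $H$, the power $\alpha^c$ divides $W$. Fix $e\in J$. If $\lambda_e=0$, then $(z-a_e)^r$ divides $h_\lambda$. So $H$ has a basis whose orders at $a_e$ are at least $0,r,r+1,\dots,r+c-2$, and $W$ has order at least $(c-1)(r-1)$ at $a_e$. Moreover $\alpha(a_e)\ne0$, because $w_e\alpha-\beta$ vanishes at $a_e$ and $\alpha,\beta$ are coprime. Thus
$$c\delta+N'(c-1)(r-1)\le c\,\big(r(N'-1)-c+1\big).$$
This simplifies to $c\delta\le s(c+r-1)$. As $s<c$, we get $\delta\le s+r-2$.

Now consider $\alpha'\beta-\alpha\beta'$, which has degree at most $2\delta-2$. If it were zero, then $\alpha$ would divide $\alpha'$, so $\alpha'=0$. This is impossible because $1\le\delta\le D$. For $e\in J$ the identity
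$$\alpha'\beta-\alpha\beta'=\alpha\,(w_e\alpha-\beta)'-\alpha'\,(w_e\alpha-\beta)$$
shows that it is divisible by $(z-a_e)^{r-1}$. Hence $(r-1)N'\le 2\delta-2\le 2s+2r-6$. Since $N'\geq 3$, we obtain
$$N'-2\le (r-1)(N'-2)\le 2s-4,$$
which contradicts $N'>2s$.
\end{proof}

\begin{definition}\label{sys}
Let $K$ be a field with a faithful action of the symmetric group $\Sd$. Write a matrix $y\in K^{I\times d}$ as the list of its columns $y_1,\dots,y_d\in K^I$. The group acts semilinearly on matrices by $(\sigma y)_{\sigma(k)}=\sigma(y_k)$. Let $T$ be the $d$-dimensional space of matrices whose columns are all multiples of $\one$.

A {\it symmetric system} is a pair $(F,a)$, with $F\subseteq K^{I\times d}$ a $K$-subspace and $a\in K^{I\times d}$, such that:
\begin{itemize}
\item[(i)] $a$ is fixed by $\Sd$, and each column of $a$ has pairwise distinct entries;
\item[(ii)] $F$ is stable under $\Sd$ and contains $T$;
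\item[(iii)] for every $A\subseteq I$, the space $F_A$ of matrices in $F$ whose rows outside $A$ vanish has dimension at most $|A|$.
\end{itemize}
\end{definition}

Notice that $d\le\dim F\le N$. The next proposition is the core of the paper.

\begin{proposition}\label{core}
Let $(F,a)$ be a symmetric system with $N\le 2d-1$. Let $L:=K(\theta_1,\dots,\theta_d,z_1,\dots,z_d)$ be a field of rational functions, and set
$$c_k:=\big((z_k-a_{e,k})^{-r}\big)_{e\in I}.$$
Then the following linear map is injective:
$$M:F\otimes L\to L^I,\qquad M(y)=\sum_{k=1}^d\theta_k\,c_k\circ y_k .$$
\end{proposition}

We prepare the proof with a reduction and a lemma. By looking at poles, we see that:
\begin{equation}\label{poles}
\parbox{0.82\textwidth}{the coordinates of $c_k$ are linearly independent over every extension of $K$ over which $z_k$ is transcendental.}
\end{equation}
Since $N\geq d$, it follows by induction on $k$ that $c_1,\dots,c_d$ are linearly independent. Hence $\ker M$ embeds in $(F/T)\otimes L$.

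\begin{remark}\label{corank}
If Proposition \ref{core} fails, then it fails for a system with $\dim\ker M=1$. Indeed, by Galois descent $F/T$ has a $K$-basis fixed by $\Sd$. Adjoin to $K$ new indeterminates fixed by $\Sd$, and use them as the coefficients, in this basis, of a linear form on $F/T$. Replace $F$ by the kernel of the form. Conditions (i)--(iii) are preserved, and $\dim\ker M$ drops by exactly one.
\end{remark}

\begin{notation}\label{sing}
For the rest of the section, suppose that $\ker M$ is spanned by one non-zero matrix $y$. Put
$$j:=\dim F/T,\qquad v_k:=c_k\circ y_k .$$
Thus $1\le j\le N-d\le d-1$ and $\sum_k\theta_kv_k=0$.

Extend the action of $\Sd$ to $L$ by permuting the $\theta_k$ and the $z_k$. Then $\ker M$ is stable. So for each $\sigma\in\Sd$ there is $\mu_\sigma\in L^*$ such that
\begin{equation}\label{sym}
\sigma(y_k)=\mu_\sigma y_{\sigma(k)},\qquad \sigma(v_k)=\mu_\sigma v_{\sigma(k)},\qquad \sigma(c_k)=c_{\sigma(k)} .
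\end{equation}
\end{notation}

\begin{lemma}\label{disj}
We have $\spa{v_1,\dots,v_d}\cap\spa{c_1,\dots,c_d}=0$ in $L^I$.
\end{lemma}

\begin{proof}
Let $\xi_1,\dots,\xi_d$ be new variables, and write $K(z)=K(z_1,\dots,z_d)$. Let $M(\xi)$ be defined as $M$, with $\xi$ in place of $\theta$. It induces a map
$$\overline M(\xi):(F/T)\otimes K(z)\longrightarrow K(z)^I/\spa{c_1,\dots,c_d},$$
whose entries are linear forms in $\xi$. Since $M$ maps $T\otimes L$ isomorphically onto $\spa{c_1,\dots,c_d}$, the generic rank of $\overline M(\xi)$ is $j-1$. Cramer's rule gives a non-zero element of its kernel whose coordinates are forms of degree $j-1$ in $\xi$. Lift it to a homogeneous $Q\in F\otimes K(z)[\xi]$. Then
\begin{equation}\label{lift}
M(\xi)Q=\sum_{k=1}^d s_k(\xi)\,c_k
\end{equation}
for some forms $s_k\in K(z)[\xi]$ of degree $j$.

We claim that $\xi_k$ divides $s_k$. Put $\xi_k=0$. The map $M(\xi)$ is then defined over $K(\xi_l,z_l:l\ne k)$. Its image contains $c_l$ for $l\ne k$. Its rank is at most $\dim F-1\le N-1$, because it kills the element of $T$ whose only non-zero column is the $k$-th. Take a non-zero linear form, defined over the same field, which vanishes on the image. By \eqref{poles} it does not vanish on $c_k$. Applying it to \eqref{lift} proves the claim.

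Set $Y_k:=Q_k-(s_k/\xi_k)\one$. The matrix $Y\in F\otimes K(z)[\xi]$ is homogeneous of degree $j-1$, it is non-zero modulo $T$, and it satisfies $M(\xi)Y=0$.

Consider the $L$-vector space
$$S:=\Big\{\xi\in L^d:\ \sum_k\xi_kv_k\in\spa{c_1,\dots,c_d}\Big\}.$$
Define linear forms $\gamma_k$ on $S$ by $\sum_k\xi_kv_k=\sum_k\gamma_k(\xi)c_k$. We must show that they all vanish. Notice that $\theta\in S$ and $\gamma_k(\theta)=0$.

For $\xi\in S$, the classes of both $y$ and $Y(\xi)$ lie in the kernel of $\overline M(\xi)$. This kernel is one-dimensional on an open subset of $S$ containing $\theta$. Hence there are polynomial functions $f,g_1,\dots,g_d$ on $S$, with $\deg f\le j-1$, such that
$$Y_k=f\,y_k-g_k\one\quad\text{on } S.$$
Here $f\neq 0$, since $Y(\theta)$ is non-zero modulo $T$. The equation $M(\xi)Y=0$ and the independence of the $c_k$ give
\begin{equation}\label{div}
f\,\gamma_k=\xi_k\,g_k\quad\text{on } S,\qquad k=1,\dots,d .
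\end{equation}

Suppose that some $\gamma_k$ is non-zero. Then all of them are, by \eqref{sym}. No $\gamma_k$ is a multiple of $\xi_k|_S$, since $\gamma_k(\theta)=0$ and $\theta_k\ne0$. So each $\xi_k|_S$ divides $f$, by \eqref{div}. If two of the forms $\xi_k|_S$ were proportional, then all would be, again by \eqref{sym}. This would give $S=\spa{\theta}$ and $\gamma_k=0$. Thus $f$ has $d$ pairwise non-proportional linear factors, contradicting $\deg f\le j-1<d$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{core}]
By Remark \ref{corank}, it is enough to exclude the situation of Notation \ref{sing}.

Rescale $y$ so that one of the coordinates of its class, in a $K$-basis of $F/T$, equals $1$. Let $B\subset L$ be the field generated over $K$ by the other $j-1$ coordinates. It is the field of definition of the point $[y]$ of $\mathbb{P}(F/T)$. So it is stable under $\Sd$, and
\begin{equation}\label{upper}
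\trdeg_K B\le j-1\le d-2 .
\end{equation}
We can write $y_k=w_k-\tau_k\one$, with $w\in F\otimes B$ and $\tau_k\in L$.

Put $\rho:=\dim\spa{v_1,\dots,v_d}$. Then $1\le\rho\le d-1$. By \eqref{sym}, the rank of a subfamily of the $v_k$ depends only on its cardinality. So any $\rho$ of them are independent, and any $\rho+1$ of them satisfy a unique relation up to scalars, with all coefficients non-zero.

\smallskip
{\it Step 1. If $C\subseteq\{1,\dots,d\}$ has $\rho+1$ elements, then}
\begin{equation}\label{def}
\tau_k\in B(z_l:l\in C)\quad\text{for all } k\in C .
\end{equation}
Consider the linear system
$$\sum_{k\in C}\xi_k\,c_k\circ w_k=\sum_{k\in C}\eta_k\,c_k$$
in the unknowns $\xi_k,\eta_k$. Its coefficients lie in $B(z_l:l\in C)$. It can be rewritten as $\sum\xi_kv_k=\sum(\eta_k-\tau_k\xi_k)c_k$. By Lemma \ref{disj} this is equivalent to $\sum\xi_kv_k=0$ together with $\eta_k=\tau_k\xi_k$ for all $k\in C$. So the solutions form a line, defined over $B(z_l:l\in C)$, and $\tau_k=\eta_k/\xi_k$ for every non-zero solution. This proves \eqref{def}.

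\smallskip
{\it Step 2. We have $\trdeg_KB\ge\rho$, and $z_1,\dots,z_{\rho+2}$ are algebraically independent over $B$.}
By Step 1, all the $v_k$ have coordinates in $B(z):=B(z_1,\dots,z_d)$. The relation $\sum\theta_kv_k=0$ therefore expresses $\rho$ of the $\theta_k$ in terms of the others over $B(z)$. Hence $\trdeg_{B(z)}L\le d-\rho$. Since $\trdeg_KL=2d$, we get
$$\trdeg_KB+\trdeg_BB(z)\ge d+\rho .$$
The second term is at most $d$, so $\trdeg_KB\ge\rho$. By \eqref{upper}, we also get $\trdeg_BB(z)\ge\rho+2$. So some $\rho+2$ of the $z_k$ are algebraically independent over $B$. As $B$ is stable under $\Sd$, any $\rho+2$ of them are.

\smallskip
{\it Step 3. The matrix $y$ has at most $\rho$ non-zero rows.}
Put $B':=B(z_2,\dots,z_{\rho+2})$. By Step 2, $z_1$ is transcendental over $B'$. Step 1 with $C=\{1,\dots,\rho+1\}$ gives $\tau_1\in B'(z_1)$. Step 1 with $C=\{2,\dots,\rho+2\}$ shows that $v_2,\dots,v_{\rho+1}$ have coordinates in $B'$. The span of these vectors contains $v_1$. Thus the coordinates of $v_1$, namely
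$$\frac{w_{e,1}-\tau_1}{(z_1-a_{e,1})^r},\qquad e\in I,$$
satisfy $N-\rho$ independent linear relations over $B'$. They span a $B'$-vector space of dimension at most $\rho$.

By Step 2 and \eqref{upper}, we have $N\ge d+j\ge 2\rho+3$. So Lemma \ref{wr} gives $\tau_1\in B'$. By \eqref{poles}, the non-zero coordinates of $v_1$ are then linearly independent over $B'$. Hence the support $A$ of $y_1$ has at most $\rho$ elements. By \eqref{sym}, every column of $y$ has the same support $A$.

\smallskip
Step 3 says that $y\in F_A\otimes L$. By condition (iii), $\dim F_A\le\rho$. Therefore the point $[y]$ lies in a projective subspace of dimension at most $\rho-1$ defined over $K$, and $\trdeg_KB\le\rho-1$. This contradicts Step 2.
\end{proof}

\section{Positive characteristic}\label{charp}

In this section $(p,d)$ is admissible, with $i$ and $\pi$ as in the definition, and all fields have characteristic $\pi$. Set $r:=i+1\geq 2$ and $m:=(p+i)/\pi\geq 1$. Then $\pi>r(2d-2)$ and $p-1=m\pi-r$. Hence
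\begin{equation}\label{frob}
(z-a)^{p-1}=\frac{(z^\pi-a^\pi)^m}{(z-a)^r}.
\end{equation}

\begin{proposition}\label{true}
Let $(F,a)$ be a symmetric system with $\dim F=N\le 2d-1$. Then the map
$$F\otimes K(z)\to K(z)^I,\qquad y\longmapsto\Big(\sum_{k=1}^d(z_k-a_{e,k})^{p-1}\,y_{e,k}\Big)_{e\in I}$$
is bijective.
\end{proposition}

\begin{proof}
Fix a basis of $F$. For a matrix of variables $t=(t_{e,k})$, let $\Delta(t)$ be the determinant of $y\mapsto(\sum_kt_{e,k}y_{e,k})_{e\in I}$. By linearity in the rows,
$$\Delta(t)=\sum_{\varphi:I\to\{1,\dots,d\}}\kappa_\varphi\prod_{e\in I}t_{e,\varphi(e)},\qquad\kappa_\varphi\in K .$$
Since $T\subseteq F$, the determinant vanishes whenever a column of $t$ vanishes. So $\kappa_\varphi=0$ unless $\varphi$ is surjective.

Take new variables $Z_1,\dots,Z_d$ and define the polynomial
$$P(Z,z):=\sum_\varphi\kappa_\varphi\prod_{e\in I}\Big[\big(Z_{\varphi(e)}-a_{e,\varphi(e)}^{\,\pi}\big)^m\prod_{k\ne\varphi(e)}(z_k-a_{e,k})^r\Big].$$
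Only surjective $\varphi$ contribute. Hence the degree of $P$ in each $z_k$ is at most $r(N-1)<\pi$.

Put $\Phi:=\prod_{e,k}(z_k-a_{e,k})^r$. The part of $P$ of degree $mN$ in $Z$ is
$$\Phi\cdot\Delta\Big(\big(Z_k^m\,(z_k-a_{e,k})^{-r}\big)_{e,k}\Big).$$
The elements $\theta_k:=Z_k^m$ are algebraically independent over $K(z)$, so this expression is non-zero by Proposition \ref{core}. Thus $P\ne0$.

The substitution $Z_k=z_k^\pi$ sends distinct monomials of $P$ to distinct monomials, because all the exponents of the $z_k$ are smaller than $\pi$. So $P(z_1^\pi,\dots,z_d^\pi,z)\ne0$. By \eqref{frob}, this polynomial equals $\Phi\cdot\Delta\big(((z_k-a_{e,k})^{p-1})_{e,k}\big)$.
\end{proof}

\begin{theorem}\label{modp}
If the edge set of a marked graph $G$ is a union of $d$ forests, then the rows of $R(G)$ are linearly independent in characteristic $\pi$.
\end{theorem}

\begin{proof}
We use induction on the number $n$ of vertices. The case $n=1$ is trivial, so let $n\ge2$. After adding free edges, we may assume that $G$ is an edge-disjoint union of $d$ spanning trees $G_1,\dots,G_d$. Then $G$ has $d(n-1)$ edges, and we must show that all its flexes are translations.

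The average degree is smaller than $2d$. Choose a vertex $v$ of degree $N\le 2d-1$. Let $I$ be the set of edges at $v$, and let $u_e$ be the other end of $e\in I$. Put $z_k:=x_{v,k}$. If $e\in I$ is geometric, put $a_{e,k}:=x_{u_e,k}$. If $e\in I$ is free, let the $a_{e,k}$ be new indeterminates, and substitute $(z_k-a_{e,k})^{p-1}$ for $t_{e,k}$. A substitution cannot increase the rank, so it is enough to treat the resulting matrix.

Let $K$ be the field generated over $\FF_\pi$ by all the indeterminates now present, except the $z_k$. The group $\Sd$ acts faithfully on $K$ through the index $k$. Condition (i) of Definition \ref{sys} holds, because no two geometric edges are parallel.

Let $\widetilde F$ be the $K$-space of flexes of $G-v$. The inductive hypothesis gives
$$\dim\widetilde F=d(n-1)-\big(d(n-1)-N\big)=N.$$
For $A\subseteq I$, let $\widetilde F_A$ be the space of those flexes which vanish on the set $U:=\{u_e:e\in I\setminus A\}$. We claim that
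\begin{equation}\label{hall}
\dim\widetilde F_A\le|A| .
\end{equation}
For $A=I$ this has just been shown. Assume $A\ne I$. Choose a tree with vertex set $U$, and obtain $G'$ from $G-v$ by adding $d$ copies of it, made of free edges. Each component of $G_k-v$ contains the vertex $u_e$ for exactly one edge $e$ of $G_k$ at $v$. If $e\notin A$, then this component meets $U$. So the union of $G_k-v$ with the $k$-th copy of the tree has at most $1+|A\cap E(G_k)|$ components. It follows that $G'$ contains $d$ edge-disjoint forests with at least $d(n-2)-|A|$ edges in total.

By induction, the flexes of $G'$ form a space of dimension at most $d+|A|$. This space contains the direct sum of $\widetilde F_A$ and the translations, which proves \eqref{hall}.

The case $A=\emptyset$ shows that the map $y\mapsto(y_{u_e,k})_{e,k}$ embeds $\widetilde F$ in $K^{I\times d}$. Its image $F$ is stable under $\Sd$, since the equations \eqref{flex} are. It contains $T$, the image of the translations. It satisfies (iii) by \eqref{hall}. So $(F,a)$ is a symmetric system with $\dim F=N$.

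A flex of $G$ which vanishes at $v$ corresponds to an element of $F\otimes K(z)$ in the kernel of the map of Proposition \ref{true}. Hence it is zero, and every flex of $G$ is a translation.
\end{proof}

\section{Applications to concrete exponents}\label{appl}

We now go back to characteristic $0$.

\begin{theorem}\label{main}
Assume that $(p,d)$ is admissible, and let $G$ be a simple graph. Then $\dim\sigma_d(X_G)$ is the largest number of edges in a union of $d$ forests of $G$. In particular, $G$ is rigid in $\ell_p^d$ if and only if it contains $d$ edge-disjoint spanning trees.
\end{theorem}

\begin{proof}
Let $H\subseteq G$ be a union of $d$ forests. By Theorem \ref{modp}, some minor of $R(H)$ of order $|E(H)|$ is non-zero modulo $\pi$. It is therefore a non-zero polynomial over $\QQ$. So the rows indexed by $H$ are independent in characteristic $0$. Both assertions now follow from Remark \ref{jac}.
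\end{proof}

We use the following consequence of \cite[Theorem 1.1]{mt}. For all positive integers $x$ outside a set of density zero, the interval $(x,\,x+(\log x)^{2.1}]$ contains a product $\pi_1\pi_2$ of two primes with $\pi_1\le(\log x)^{1.1}$.

\begin{corollary}\label{density}
The conclusions of Theorem \ref{main} hold in each of the following cases:
\begin{itemize}
\item[(a)] $p+1$ is prime and $d\le p/4+1$;
\item[(b)] $p$ lies outside a fixed set of density zero, independent of $d$, and
$$d\le \frac{p}{4(\log p)^{3.2}}.$$
\end{itemize}
\end{corollary}

\begin{proof}
For (a) take $i=1$ and $\pi=p+1>4(d-1)$.

For (b) write $p+i=\pi_1\pi$, with $\pi$ prime, $1\le i\le(\log p)^{2.1}$ and $\pi_1\le(\log p)^{1.1}$. Then
$$2(i+1)(d-1)<4(\log p)^{2.1}\,d\le\frac{p}{(\log p)^{1.1}}<\pi .$$
So $(p,d)$ is admissible.
\end{proof}

\begin{example}
The conjecture of Kitson and Power holds for $p=16$ and $d\le5$, for $p=100$ and $d\le26$, and for $p=2^{16}$ and $d\le 2^{14}+1$. In these cases $p+1$ is prime. For $p=1000$ we may take $i=9$ and $\pi=1009$, which covers all $d\le51$.
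\end{example}

A placement is {\it globally rigid} if every placement with the same edge lengths is obtained from it by an isometry. For even $p\ge4$, Sugiyama and Tanigawa \cite[Section 2.5]{st} proved that if $G$ is $2$-connected and rigid in $\ell_p^{d+1}$, then every generic placement of $G$ in $\ell_p^d$ is globally rigid. Theorem \ref{main} makes their condition combinatorial.

\begin{corollary}
Let $G$ be a simple graph.
\begin{itemize}
\item[(a)] If $(p,d)$ is admissible and $G$ is $2d$-edge-connected, then $G$ is rigid in $\ell_p^d$.
\item[(b)] If $(p,d+1)$ is admissible, and $G$ is $2$-connected and contains $d+1$ edge-disjoint spanning trees, then every generic placement of $G$ in $\ell_p^d$ is globally rigid.
\end{itemize}
\end{corollary}

\begin{proof}
A $2d$-edge-connected graph contains $d$ edge-disjoint spanning trees (\cite{nw0,t}), which gives (a). Part (b) follows from Theorem \ref{main} in dimension $d+1$ and the result just quoted.
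\end{proof}

\begin{remark}
The exceptional set in Corollary \ref{density}(b) has a purely arithmetic origin. Suppose that consecutive primes near $x$ differ by $O((\log x)^2)$, as predicted by Cram\'er's conjecture. Taking for $\pi$ the first prime after $p$, Theorem \ref{main} would then cover every even $p\geq 4$ and all $d\le cp/(\log p)^2$, for an absolute constant $c>0$.

In characteristic $0$, Proposition \ref{core} holds for every $r\geq 2$ and every $d$. The size of $p$ enters only through the passage to Proposition \ref{true}. Dimensions larger than $p/4+1$ would require a different argument for that passage.
\end{remark}

\end{document}
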